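\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ta}{\tilde a}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}
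\allowdisplaybreaks

\title[Rough linear statistics of half-heavy-tailed matrices]{Fluctuations of rough linear statistics of half-heavy-tailed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Wigner matrix whose entries have a regularly varying tail of index $\al\in(2,4)$. A central limit theorem for $\Tr\vfi(A)$ is known when $\vfi$ is a linear combination of resolvents. We prove it for test functions of bounded variation, with an integrability condition at the two spectral edges if $\al\ge16/5$, and for smooth functions growing like any power less than $\al/2$. This gives Gaussian fluctuations for the eigenvalue counting function and for individual bulk eigenvalues. We also disprove the conjecture of Lodhia and Maltsev that a finite limiting variance is sufficient: the theorem fails for some H\"older function of each exponent less than $(\al-2)/4$. For smooth test functions, we obtain Gaussian fluctuations for every entry law with finite variance and infinite fourth moment.
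\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an $N\times N$ Wigner matrix, with eigenvalues $\lam_1\ge\dots\ge\lam_N$. The size of the fluctuations of
\[
\Tr\vfi(A)=\sum_{i=1}^N\vfi(\lam_i)
\]
depends on the tail index $\al$ of the entries. For smooth $\vfi$ it is $1$ when $\al>4$ \cite{BS,Sh}, and $N^{1/2}$ when $\al<2$ \cite{BGM}. Benaych-Georges and Maltsev \cite{BM} showed that for $2<\al<4$ the fluctuations are Gaussian of size $N^{1-\al/4}$. Their theorem concerns finite linear combinations of the functions $t\mapsto(z-t)^{-1}$, and they point out that the usual concentration inequalities are too weak to enlarge this class.

Lodhia and Maltsev \cite{LM} then wrote the limiting covariance as a quadratic form which makes sense for all bounded continuous functions. They conjectured that the central limit theorem holds whenever this form is finite. Malysheva \cite{Ma} proved the analogue of \cite{BM} for sample covariance matrices, again for resolvents. We know of no earlier result for a larger class of test functions in this regime. Much more is known under stronger moment assumptions: see \cite{SW,LS} for test functions of low regularity, and \cite{Gu,DV} for the counting function and individual eigenvalues. The closest result in spirit is that of He \cite{He} on sparse matrices, where a large fourth moment also drives the fluctuations of the counting function.

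Here we show that $\Tr\vfi(A)$ is, to leading order, a sum of independent random variables, one for each entry of $A$. This remains true for discontinuous $\vfi$, but it can fail for continuous $\vfi$. Table \ref{tab} summarizes the results.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
Entries & Test functions & Central limit theorem\\
\hline\hline
$2<\al<4$ & resolvents & holds \cite{BM}\\
$2<\al<16/5$ & bounded variation & holds (Th.~\ref{main})\\
$16/5\le\al<4$ & bounded variation and \eqref{edge} & holds (Th.~\ref{main})\\
$2<\al<4$ & smooth, growth $|t|^\gamma$, $\gamma<\al/2$ & holds (Th.~\ref{main})\\
$2<\al<4$ & $s$-H\"older, $s<(\al-2)/4$ & can fail (Th.~\ref{counter})\\
any law, $\E|x|^2=1$, $\E|x|^4=\infty$ & $C^3_c$, resolvents & holds (Th.~\ref{general})\\
\hline
\end{tabular}
\medskip
\caption{Range of validity of the central limit theorem.}\label{tab}
\end{table}

The proof combines the Efron--Stein inequality, applied entry by entry, with a local semicircle law in $L^1$. A local law in the bulk under $2+\eps$ moments is due to Aggarwal \cite{Ag}. We need different error terms, at all energies, and derive them from scratch. In doing so we adapt three known ideas: lower bounds on the imaginary part of the Schur complement \cite{ESY}, fluctuation averaging \cite{EYY}, and the use of the sign of the imaginary part to solve the self-consistent equation \cite{Bai}.

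\medskip
\noindent{\bf Notation.} We write $X^\circ=X-\E X$ and $\av{y_k}=N^{-1}\sum_ky_k$. The relation $X\lesssim Y$ means that $X\le CY$ for $N$ large, where $C$ depends only on the laws of the entries and on fixed parameters. We denote by $\Arg$ the principal argument, by $\|\cdot\|_{\rm HS}$ the Hilbert--Schmidt norm and by $p_\eta$ the Poisson kernel. The semicircle density on $[-2,2]$ is $\varrho$, and $m(z)=\int(z-t)^{-1}\varrho(t)\ud t$ is extended continuously to $\Im z\ge0$. Thus $m+1/m=z$, $|m|\le1$ and $\Im m\le0$.

\section{Main results}

Let $A=[a_{ij}]=[x_{ij}/\sqrt N]$ be Hermitian, with $(x_{ij})_{i\le j}$ independent and with laws that do not depend on $N$. We assume that
\begin{enumerate}
\item[(a)] the $x_{ij}$, $i<j$, are copies of a real or complex variable $x$ with $\E x=0$ and $\E|x|^2=1$;
\item[(b)] the $x_{ii}$ are i.i.d., real and centered, and $\p(|x_{11}|>t)\le C\p(C|x|>t)$ for some $C$ and all $t$.
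\end{enumerate}
No symmetry is required. Put
\[
a=x/\sqrt N,\qquad V=V_N=\E\min(|x|^4,N^2),\qquad \del=V/N .
\]
Then $\del\to0$, and $V\to\infty$ if $\E|x|^4=\infty$. Except in Theorem \ref{general}, we also assume that
\begin{equation}\label{RV}
t\mapsto\p(|x|>t)\ \text{ is regularly varying with index $-\al$, where } 2<\al<4 .
\end{equation}
In this case $V\sim\frac4{4-\al}N^2\p(|x|>\sqrt N)=N^{2-\al/2+o(1)}$. Both models of \cite{BM} are covered, and for them $V^{1/2}$ is asymptotic to a constant times $N^{1-\al/4}$.

For $u\ge0$ and $\Im z\ge0$, define
\begin{equation}\label{xi}
\xi_u(z)=\frac1\pi\big[\arg(1-um(z))+\arg(1+um(z))\big],
\end{equation}
where the first argument lies in $[0,\pi]$, the second lies in $[-\pi,0]$, and $\arg0=0$. For $\Im z>0$ this is the bounded harmonic function $\pi^{-1}\Arg(1-u^2m^2)$. On the real line,
\[
\xi_u(2\cos\theta)=\tfrac1\pi\Arg(1-u^2e^{-2\ii\theta})\quad(0<\theta<\pi),\qquad
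\xi_u(E)=\sgn(E)\one_{u>1,\ |E|<u+1/u}\quad(|E|\ge2).
\]
The function $\xi_u$ describes the effect of one entry of modulus $u$ on the counting function. Its supremum and its total variation on $\R$ are $\lesssim\min(u^2,1)$. We set
\[
\Psi_\vfi(u)=\int\xi_u(E)\,\ud\vfi(E),\qquad
Y_N(\vfi)=\Tr\vfi(A)-\sum_{i<j}\Psi_\vfi(|a_{ij}|),
\]
\begin{equation}\label{cov}
C(\vfi,\psi)=\frac{\al(4-\al)}8\int_0^\infty\Psi_\vfi(u)\Psi_\psi(u)\frac{\ud u}{u^{1+\al}} .
\end{equation}
For continuous $\vfi$ one can also write $\Psi_\vfi(u)=-\int\vfi\,\ud\xi_u$. Hence $C(\vfi,\vfi)$ is defined and finite for every bounded continuous $\vfi$. For $\vfi(t)=(z-t)^{-1}$ one finds $\Psi_\vfi(u)=\partial_z\log(1-u^2m(z)^2)$. Up to normalization, \eqref{cov} is the form found in \cite{LM}.

A function of bounded variation can be written $\vfi(t)=c+\mu((-\infty,t))+\mu'((-\infty,t])$, where $\mu,\mu'$ are finite signed measures and $\mu'$ carries the jumps $\vfi(t)-\vfi(t-)$. We put $\ud\vfi=\mu+\mu'$ and $|\ud\vfi|=|\mu|+|\mu'|$. Let $\mathcal B$ be the space of real functions $\vfi=\vfi_1+\vfi_2$ such that
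\begin{itemize}
\item $\vfi_1$ has bounded variation and, if $\al\ge16/5$,
\begin{equation}\label{edge}
\int_{[-3,3]}|4-E^2|^{-1/2}\,|\ud\vfi_1|(E)<\infty;
\end{equation}
\item $\vfi_2$ is $C^3$, and $|\vfi_2^{(j)}(t)|\lesssim(1+|t|)^{\gamma-j}$ for $0\le j\le3$ and some $\gamma\in(1,\al/2)$.
\end{itemize}
Condition \eqref{edge} holds if $\vfi_1$ is Lipschitz near $\pm2$. So $\mathcal B$ always contains the real and imaginary parts of resolvents, and the indicators of intervals with endpoints other than $\pm2$.

\begin{Th}\label{main}
Assume \eqref{RV}. For every $\vfi\in\mathcal B$,
\begin{equation}\label{lin}
\E|Y_N(\vfi)^\circ|=o(V^{1/2}).
\end{equation}
The process $\big(V^{-1/2}(\Tr\vfi(A)-\E\Tr\vfi(A))\big)_{\vfi\in\mathcal B}$ converges, in finite-dimensional distributions, to the centered Gaussian process with covariance \eqref{cov}.
\end{Th}

\begin{cor}\label{eig}
Assume \eqref{RV}. Let $k/N\to\int_E^2\varrho$ with $|E|<2$. There are deterministic $E_N\to E$ such that $N\varrho(E)V^{-1/2}(\lam_k-E_N)$ converges in law to a centered Gaussian variable of variance $\frac{\al(4-\al)}8\int_0^\infty\xi_u(E)^2u^{-1-\al}\ud u$. This variance is positive unless $E=0$.
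\end{cor}

The next theorem disproves the conjecture of \cite{LM}, for every law satisfying \eqref{RV}.

\begin{Th}\label{counter}
Assume \eqref{RV} and let $0<s<(\al-2)/4$. There is an $s$-H\"older function $\vfi$ supported in $[0,1]$, so that $C(\vfi,\vfi)<\infty$, such that $V^{-1/2}(\Tr\vfi(A)-c_N)$ is not tight for any choice of constants $c_N$.
\end{Th}

For smooth functions no tail assumption is needed. Let
\[
\|\vfi\|_*=\|\vfi'\|_{L^1}+\int(1+|t|)\,|\widehat{\vfi'}(t)|\,\ud t,
\]
which is finite for resolvents and for $\vfi\in C^3_c$.

\begin{Th}\label{general}
Assume only {\rm(a)}, {\rm(b)} and $\E|x|^4=\infty$. If $\vfi$ is real and $\|\vfi\|_*<\infty$, then $\Var Y_N(\vfi)=o(V)$. The sequence $\sigma_N^2=\frac{N^2}{2V}\E\Psi_\vfi(|a|)^2$ is bounded, and the L\'evy distance between the law of $V^{-1/2}(\Tr\vfi(A))^\circ$ and the centered Gaussian law of variance $\sigma_N^2$ tends to zero.
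\end{Th}

\begin{rmk}
Theorem \ref{general} covers the two boundary indices. For a regularly varying tail with $\al=2$ and finite variance, $\sigma_N^2$ tends to \eqref{cov}. For $\al=4$ and infinite fourth moment, it tends to $\frac12(\lim_{u\to0}u^{-2}\Psi_\vfi(u))^2=\frac1{8\pi^2}\big(\int_{-2}^2E\sqrt{4-E^2}\,\ud\vfi(E)\big)^2$.
\end{rmk}

\begin{rmk}
The growth exponent in Theorem \ref{main} is optimal, since $C(\vfi,\vfi)=\infty$ for $\vfi(t)=(1+t^2)^{\al/4}$. Two questions are left open. We do not know whether \eqref{edge} can be dropped when $\al\ge16/5$. Nor do we determine the critical H\"older exponent for compactly supported functions, which our results place in $[(\al-2)/4,1]$.
\end{rmk}

Section \ref{s:main} proves Theorem \ref{main}. We state the resolvent estimates in Section \ref{s:est}, treat a smoothed counting function in Section \ref{s:res}, remove the smoothing in Section \ref{s:rem} and conclude in Section \ref{s:lim}. The resolvent estimates are proved in Section \ref{s:conc}. Section \ref{s:other} contains the remaining proofs, and the Appendix collects the auxiliary lemmas.

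\section{Proof of Theorem \ref{main}}\label{s:main}

\subsection{Estimates on the entries and on the resolvent}\label{s:est}

By Karamata's theorem \cite[Sec.~1.5--1.6]{BGT}, for fixed $\tau>0$ and $0\le q<\al<2p$,
\begin{equation}\label{kar}
\begin{gathered}
\tfrac{N^2}V\,\p(|a|>\tau)\to\tfrac{4-\al}4\,\tau^{-\al},\\
\lim\tfrac{N^2}V\,\E[|a|^{2p};|a|\le\tau]=C_p\tau^{2p-\al},\qquad
\lim\tfrac{N^2}V\,\E[|a|^q;|a|>\tau]=C_q'\tau^{q-\al}.
\end{gathered}
\end{equation}
For $z=E+\ii\eta$ with $1/N\le\eta\le1$, set
\[
G=(z-A)^{-1},\quad g=\av{G_{kk}},\quad\rho=-\Im g,\quad\ell=N\eta\rho,\quad
\ka=\min\big(1,\big||E|-2\big|\big),\quad L=(\log N)^2 .
\]
When $E$ is fixed we write $\rho(\eta)$ and $\ell(\eta)$. We have $\|G\|_{\rm HS}^2=N\rho/\eta$. Moreover $\eta\rho(\eta)$ increases with $\eta$, while $\rho(\eta)/\eta$ decreases. Recall that $|\Im m|$ is of order $\sqrt{\ka+\eta}$ if $|E|\le2$, and is $\lesssim\eta/\sqrt{\ka+\eta}$ otherwise.

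A superscript $(k)$ refers to the minor $A^{(k)}$ obtained by deleting row and column $k$; traces are still normalized by $N$. The next two lemmas are uniform in $z$.

\begin{lem}\label{apriori}
For each $z$ there is an event $\Omega$ with $\p(\Omega^c)\le N^{-20}$ on which the following hold, for $A$ and for all the minors $A^{(k)}$.
\begin{enumerate}
\item[(i)] If $\ell\ge L/2$, then $\max_k|G_{kk}|\lesssim1/\rho$ and $\av{|G_{kk}|^2}\lesssim1$. In particular $\rho\le|g|\lesssim1$.
\item[(ii)] In all cases $G_{kk}=d_k+d_k'$, with $\av{|d_k|^2}\lesssim1$ and $\sum_k|d_k'|\lesssim L/\eta$.
\end{enumerate}
\end{lem}

\begin{lem}\label{local}
We have
\begin{equation}\label{dens}
\E\rho\lesssim|\Im m|+\min\big(\del^{1/3},\del^{1/2}\ka^{-1/4}\big)+L\min\big((N\eta)^{-1/2},(N\eta)^{-1}\ka^{-1/2}\big).
\end{equation}
If $|E|<2$, put $r=|\Im m|$ and $e=\del/r^2+1/(N\eta r)$. Then, for each fixed $c>0$,
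\begin{equation}\label{law}
\E[|g-m|\,;\,\rho\ge cr,\ \ell\ge2L]\lesssim e,\qquad\p(\rho<r/2)\lesssim Le/r .
\end{equation}
\end{lem}

\begin{lem}\label{weak}
Fix $E\in\R$ and $\beta<1$. Let $z_N=E_N+\ii\eta_N$ with $N^{-\beta}\le\eta_N\to0$ and $E_N\to E$, where $E_N=E$ if $|E|\ge2$. Then $g(z_N)\to m(E)$ in probability. If $I<J$ is a uniform pair of indices independent of $A$, the $2\times2$ block of $G(z_N)$ indexed by $\{I,J\}$ tends in probability to $m(E)\,\mathrm{Id}$.
\end{lem}

\subsection{Resampling approach}\label{s:res}

Fix $K$ such that $\p(|x_{ij}|\le K)\ge1/2$ for all $i,j$. Let $A^{ij}$ be $A$ with $a_{ij}$ replaced by an independent copy $\ta$, and $a_{ji}$ by its conjugate. For any square-integrable real function $T$ of $A$,
\begin{equation}\label{ES}
\Var T\le2\sum_{i\le j}\E\big[(T(A^{ij})-T(A))^2\,;\,|x_{ij}|\le K\big].
\end{equation}
Indeed, the Efron--Stein inequality \cite[Th.~3.1]{BLM} bounds $\Var T$ by the sum of the expected conditional variances with respect to the individual entries. Each conditional variance is at most $\E_{\ta}(T(A^{ij})-T(A))^2$, whatever the value of $a_{ij}$, and we average over the values with $|x_{ij}|\le K$. The advantage of \eqref{ES} is that the perturbation $b=\ta-a_{ij}$ satisfies $|b|\le|\ta|+KN^{-1/2}$, a bound which is independent of $A$.

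We apply this to the smoothed counting function
\[
F(z)=F_A(z)=\frac1\pi\sum_i\Arg(z-\lam_i).
\]

\begin{propo}\label{p:var}
Let $\beta<2/\al$. Uniformly in $E\in\R$ and $N^{-\beta}\le\eta\le1$,
\[
\Var F(z)\lesssim V+\E\rho/\eta .
\]
If $z_N$ is as in Lemma \ref{weak} with this $\beta$, and $\E\rho(z_N)/\eta_N=o(V)$, then
\[
\Var\Big(F(z_N)-\sum_{i<j}\xi_{|a_{ij}|}(E)\Big)=o(V).
\]
\end{propo}

\begin{proof}
Choose $p\in(\al/2,2)$ with $\beta<1/p$. By Lemma \ref{apriori}(ii), on $\Omega$ the $\ell^p$ norm of $(G_{kk})$ is $\lesssim N^{1/p}+L/\eta\lesssim N^{1/p}$. Since $|G_{kk}|\le N$ always, we get $\E\av{|G_{kk}|^p}^2\lesssim1$.

Let $\Delta_{ij}=F_{A^{ij}}(z)-F_A(z)$. By Lemma \ref{pert}, $|\Delta_{ii}|\lesssim|b||G_{ii}|$, and for $i<j$,
\[
|\Delta_{ij}|\le1,\qquad\Delta_{ij}^2\lesssim|b|^2(|G_{ij}|^2+|G_{ji}|^2)+|b|^{2p}|G_{ii}G_{jj}|^p .
\]
The diagonal entries and the terms in $|b|^2$ contribute $\lesssim N^{-1}\E\|G\|^2_{\rm HS}=\E\rho/\eta$ to \eqref{ES}. By \eqref{kar} and $N^{2-p}=o(V)$, we therefore have, for fixed $\tau\le1$,
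\begin{equation}\label{small}
\sum_{i<j}\E[\Delta_{ij}^2\,;\,|x_{ij}|\le K,\ |\ta|\le\tau]\lesssim\E\rho/\eta+(\tau^{2p-\al}+o(1))V,
\end{equation}
with a constant independent of $\tau$. Taking $\tau=1$ and using $N^2\p(|a|>1)\lesssim V$ gives the first claim.

For the second claim, the off-diagonal increment in \eqref{ES} is $\Delta_{ij}-\xi_{|\ta|}(E)+\xi_{|a_{ij}|}(E)$. It is bounded, and its last term is $O(1/N)$. Fix $\tau<1/2$ and distinguish three ranges for $u=|\ta|$.

The range $u\le\tau$ contributes $\lesssim(\tau^{2p-\al}+o(1))V$, by \eqref{small} and $|\xi_u|\lesssim u^2\le u^p$. The range where $u\ge1/\tau$ or $\big|u-|m(E)|^{-1}\big|\le\tau$ contributes $\lesssim(\tau+o(1))V$, by \eqref{kar}. The remaining range has probability $O_\tau(V/N^2)$. On it, Lemmas \ref{weak} and \ref{pert} show that the increment at a uniform pair $(I,J)$ tends to zero in probability, uniformly in $\ta$. Its contribution is thus $o(V)$. We conclude by letting $N\to\infty$ and then $\tau\to0$.
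\end{proof}

\subsection{Removing the smoothing}\label{s:rem}

Let $\cN(E)$ be the number of eigenvalues in $(E,\infty)$. Everything in this subsection holds equally for $[E,\infty)$. Put
\[
S_\eta=2F(E+\ii\eta)-F(E+2\ii\eta).
\]
Since $2\arctan t-\arctan2t=O(\min(1,|t|^3))$ and $\ell(\eta)=\sum_i\eta^2/|z-\lam_i|^2$, we have
\begin{equation}\label{smooth}
|\cN(E)-S_\eta|\lesssim\ell(\eta).
\end{equation}
Inside the spectrum, the fluctuations of this difference obey a better bound.

\begin{lem}\label{scales}
For $|E|<2$ and $1/N\le\eta\le1/2$, we have $\E|(\cN(E)-S_\eta)^\circ|\lesssim L^2(V\eta/\ka+\ka^{-1/2})$.
\end{lem}

\begin{proof}
Let $T_y$ be $S_y$ minus the same quantity computed for the measure $N\varrho(t)\ud t$, and let $T_0=\cN(E)-N\int_E^2\varrho$. We must bound $\E|T_\eta-T_0|$. Using $\partial_yF(E+\ii y)=\frac N\pi\Re g$ and \eqref{smooth}, we obtain
\[
|T_y-T_{y/2}|\lesssim N\int_{y/2}^{2y}|g-m|(E+\ii y')\,\ud y',\qquad
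|T_y-T_{y/2}|+|T_y-T_0|\lesssim\ell(y)+Nyr(y).
\]
Suppose that $y\le\eta$ and $Nyr(y)\ge C_0L$, with $C_0$ a large constant. On the event $\rho(y)\ge r(y)/2$, monotonicity gives $\rho(y')\gtrsim r(y')$ and $\ell(y')\ge2L$ for all $y'\in[y/2,2y]$. On this event we use the first bound. On its complement we use the second, which is then $\lesssim Nyr(y)$. By \eqref{law},
\[
\E|T_y-T_{y/2}|\lesssim LNy\,e(y)\lesssim L(V\eta/\ka+\ka^{-1/2}).
\]
Apply this to $y=\eta,\eta/2,\dots$, stopping at the first $y$ with $Nyr(y)<C_0L$. There are at most $L$ steps, and the last $y$ is at least $1/N$. At this last scale, \eqref{law} gives $\E\rho\lesssim r+L/(Ny)+e$. Hence $\E|T_y-T_0|\lesssim L+Ny\,e(y)$, which completes the proof.
\end{proof}

Set $\varpi(E)=1$ if $\al<16/5$, and $\varpi(E)=\ka^{-1/2}$ otherwise.

\begin{propo}\label{p:count}
Uniformly in $E$,
\[
\E\Big|\Big(\cN(E)-\sum_{i<j}\xi_{|a_{ij}|}(E)\Big)^\circ\Big|\lesssim\varpi(E)V^{1/2}.
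\]
For fixed $E$ with $\varpi(E)<\infty$, the left side is $o(V^{1/2})$. If $|E|<2$, this last assertion remains true when $\cN(E)$ is replaced by $\cN(E_N)$ with $E_N\to E$.
\end{propo}

\begin{proof}
The sum over $i<j$ has variance $\lesssim V$. By Proposition \ref{p:var}, applied at heights $\eta$ and $2\eta$, it suffices to find $\eta=\eta(N,E)$ with $N^{-\beta}\le\eta=o(1)$, for some fixed $\beta<2/\al$, such that
\begin{equation}\label{goal}
\E|(\cN(E)-S_\eta)^\circ|\le o(1)\,\varpi V^{1/2},\qquad\E\rho/\eta\le o(1)\,\varpi^2V,
\end{equation}
where the $o(1)$ terms are uniform in $E$.

\emph{Case $\al<16/5$.} Here $V\ge N^{2/5+c}$ and $\del\ge N^{-3/5+c}$ for some $c>0$. Take
\[
\ka_*=\max(\del^{2/3},\ka\one_{|E|<2}),\qquad\eta=\ka_*L^{-3}V^{-1/2}.
\]
Then $\eta\ge N^{-1/2}\del^{1/6}L^{-3}\ge N^{-3/5}$, and $3/5<2/\al$. Also $\ka_*^{1/2}\ge\del^{1/3}\ge LN^{-1/5}$, so \eqref{dens} gives $\E\rho\lesssim\ka_*^{1/2}$. Therefore $\E\rho/\eta\lesssim L^3V^{1/2}N^{1/5}=o(V)$.

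If $\ka_*=\del^{2/3}$, then \eqref{smooth} bounds the first quantity in \eqref{goal} by $CN\eta\del^{1/3}=CV^{1/2}/L^3$. Otherwise Lemma \ref{scales} bounds it by $C(V^{1/2}/L+L^2N^{1/5})$. Both bounds are $o(V^{1/2})$.

\emph{Case $\al\ge16/5$.} By interlacing, changing one row and the corresponding column changes $\cN(E)$ by at most $1$, so $\Var\cN(E)\le N$. This proves the uniform bound when $\ka<\del$, a situation which does not arise for fixed $E\ne\pm2$ and large $N$. We now assume $\ka\ge\del$, fix a small $\eps>0$, and take $\beta=1/2+\eps$.

If $|E|<2$, let $\eta=N^{-\eps}(\ka/V)^{1/2}\ge N^{-\beta}$. Lemma \ref{scales} gives the bound $CL^2(N^{-\eps}V^{1/2}+1)\ka^{-1/2}$, and \eqref{dens} gives $\E\rho/\eta\lesssim1/\eta=N^\eps(V/\ka)^{1/2}$.

If $|E|>2$, let $\eta=N^{-\beta}$. Then \eqref{dens} gives $\E\ell\lesssim(N^{-\eps}V^{1/2}+L)\ka^{-1/2}$, and $\E\rho/\eta=N^{2\eps}\E\ell$. We use \eqref{smooth} for the first quantity in \eqref{goal}.

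In both situations \eqref{goal} holds for $\eps$ small enough.
\end{proof}

\subsection{Computation of the limit}\label{s:lim}

For $\vfi_1$, the trace $\Tr\vfi_1(A)$ is, up to a constant, the sum of the integrals of the two counting functions against $\mu$ and $\mu'$. By assumption $\int\varpi\,|\ud\vfi_1|<\infty$. So \eqref{lin} for $\vfi_1$ follows from Proposition \ref{p:count} and dominated convergence.

To treat $\vfi_2$ we use the following bound, which does not require \eqref{RV}.

\begin{lem}\label{l:smooth}
For real $f$ with $\|f\|_*<\infty$ and $R\ge1$,
\[
\Var\Tr f(A/R)\lesssim\frac1{NR^2}\E\Tr f'(A/R)^2+\|f\|_*^2\,R^{-4}V_{NR^2}.
\]
In particular, $\Var Y_N(f)\lesssim\|f\|_*^2V$.
\end{lem}

\begin{proof}
The Fourier representation of $f'$ gives $\|f'(X)-f'(X')\|\lesssim\|f\|_*\|X-X'\|$ for Hermitian $X,X'$. Use Taylor's formula if $|b|\le R$ and interlacing otherwise. This shows that the increment in \eqref{ES} is
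\[
\lesssim R^{-1}|b|\,|f'(A/R)_{ij}|+\|f\|_*\min(|b|^2/R^2,1).
\]
Now square and sum, using (b) and $N^2\E\min(|a|^4/R^4,1)=R^{-4}V_{NR^2}\gtrsim R^{-4}$. For the last claim, take $R=1$ and note that $|\Psi_f(u)|\lesssim\|f'\|_{L^1}\min(u^2,1)$.
\end{proof}

Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $R_0\ge4$. The function $\vfi_2\chi(\cdot/R_0)$ is Lipschitz with compact support, so it satisfies \eqref{lin}. The remainder is
\[
\psi=\sum_{R=2^jR_0,\ j\ge1}R^\gamma f_R(\cdot/R),\qquad f_R(t)=R^{-\gamma}\vfi_2(Rt)\big(\chi(t)-\chi(2t)\big).
\]
The $f_R$ are bounded in $C^3$ and supported in $\{1/2\le|t|\le2\}$. Thus $\|f_R\|_*\lesssim1$ and $f_R'(t)^2\lesssim t^2$. Fix $0<\eps<\al/2-\gamma$. Potter's bound \cite[Th.~1.5.6]{BGT} gives $V_{NR^2}\lesssim R^{4-\al+2\eps}V$, so Lemma \ref{l:smooth} yields $\Var\Tr f_R(A/R)\lesssim R^{-\al+2\eps}V$. Moreover $|\Psi_\psi(u)|\lesssim u^\gamma\one_{u\ge R_0/2}$. Summing over $R$ and using \eqref{kar}, we get
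\[
\limsup_N V^{-1/2}\E|Y_N(\psi)^\circ|\lesssim R_0^{\gamma-\al/2+\eps}.
\]
Letting $R_0\to\infty$ proves \eqref{lin} for all $\vfi\in\mathcal B$.

It remains to study the i.i.d.\ sum $\sum_{i<j}\Psi_\vfi(|a_{ij}|)$. The function $\Psi_\vfi$ is continuous outside a countable set, and $|\Psi_\vfi(u)|\lesssim\min(u^2,u^\gamma)$. By \eqref{kar}, the measure $\frac{N^2}{2V}\p(|a|\in\ud u)$ converges vaguely on $(0,\infty)$ to $\frac{\al(4-\al)}8u^{-1-\al}\ud u$, and $\Psi_\vfi^2$ is uniformly integrable at $0$ and at $\infty$. Also $N^2(\E\Psi_\vfi(|a|))^2\lesssim1$. Hence the variance of the sum is $(C(\vfi,\vfi)+o(1))V$. The uniform integrability at infinity gives Lindeberg's condition, since $V\to\infty$. As $\mathcal B$ is a vector space, the Cram\'er--Wold device completes the proof of Theorem \ref{main}, given Lemmas \ref{apriori}--\ref{weak}.

\subsection{Concentration of the resolvent}\label{s:conc}

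Let $\mathbf a_k$ be column $k$ of $A$ with its diagonal entry removed. The Schur complement formula reads
\begin{equation}\label{schur}
1/G_{kk}=z-a_{kk}-\mathbf a_k^*G^{(k)}\mathbf a_k=z-g-\Upsilon_k,\qquad
\Upsilon_k=a_{kk}+O_k+D_k+g^{(k)}-g,
\end{equation}
where
\[
O_k=\sum_{i\ne j}\overline{a_{ik}}\,G^{(k)}_{ij}a_{jk},\qquad
D_k=\sum_{j\ne k}\big(|a_{jk}|^2-\tfrac1N\big)G^{(k)}_{jj}.
\]

\begin{proof}[Proof of Lemma \ref{apriori}]
The matrix $M=\eta G^{(k)*}G^{(k)}$ is independent of $\mathbf a_k$. It satisfies $\|M\|\le1/\eta$ and $\eta\Tr M=\ell^{(k)}$, and $|\ell^{(k)}-\ell|\le1$ by Lemma \ref{minor}. By Lemma \ref{quad}(iii), outside an event of probability $CNe^{-cL}$, the condition $\ell\ge L/2$ implies
\[
\Im(1/G_{kk})=\eta+\mathbf a_k^*M\mathbf a_k\ge c\rho\qquad\text{for all }k .
\]
Then $|G_{kk}|\le1/(c\rho)$ and $c\rho|G_{kk}|^2\le-\Im G_{kk}$. Averaging over $k$ gives (i). We include in $\Omega$ the same event at all heights $2^j\eta<1$.

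For (ii), let $\eta'=2^j\eta$ with $j\ge0$ minimal such that $\ell(\eta')\ge L$ or $\eta'\ge1$. Put $z'=E+\ii\eta'$ and $d_k=G(z')_{kk}$, so that $\av{|d_k|^2}\lesssim1$. If $j=0$ we are done. Otherwise $\ell(\eta')\le4\ell(\eta'/2)\le4L$. The trace norm of $G(z)-G(z')$ is then at most
\[
\sum_i\frac{\eta'}{|z-\lam_i||z'-\lam_i|}\le\frac{\eta'}\eta\sum_i\frac{\eta'}{|z'-\lam_i|^2}=\frac{\ell(\eta')}\eta\le\frac{4L}\eta,
\]
which gives (ii). The same proof applies to the minors.
\end{proof}

The next lemma is the self-consistent equation. Its error scale is random, which lets us use it without knowing the size of $\rho$ in advance.

\begin{lem}\label{self}
Let $\cP=1-zg+g^2=(g-m)(g-1/m)$ and $\omega=\del/\rho+1/(N\eta)$. Then
\[
\E[\,|\cP|/\omega\,;\,\ell\ge2L]\lesssim1 .
\]
\end{lem}

\begin{proof}
The event $\Omega^c$ is negligible. Indeed $1/\omega\le N$ and $|\cP|\le N(N^{-1}\Tr A^2)^{1/2}+N^2$, because $1-zg=-N^{-1}\Tr AG$. We work on $\mathcal A=\Omega\cap\{\ell\ge L\}$. Put
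\[
w=z-g,\qquad h(t)=\min(|t|,|t|^2),\qquad\Theta=\av{h(\Upsilon_k)},\qquad\Gamma^2=\av{|G_{kk}-g|^2}.
\]

\emph{Step 1.} On $\mathcal A$,
\begin{equation}\label{step1}
|\cP|\lesssim|\av{\Upsilon_k}|+\Theta/\rho,\qquad\Gamma^2\lesssim\Theta/\rho^2 .
\end{equation}
By Lemma \ref{apriori}(i), there is $c>0$ such that $|w-\Upsilon_k|=1/|G_{kk}|\ge2c$ for at least half of the indices $k$. If $|w|<c$, it follows that $\Theta\gtrsim1$. Then \eqref{step1} holds, since $\cP=1-wg$, $\Gamma$ and $\rho$ are bounded. If $|w|\ge c$, the identity $G_{kk}-1/w=G_{kk}\Upsilon_k/w$ gives
\[
|G_{kk}-1/w|\lesssim\min(|\Upsilon_k|,1)/\rho .
\]
Now use $\Gamma^2\le\av{|G_{kk}-1/w|^2}$ and $\cP=-\av{\Upsilon_kG_{kk}}=-\av{\Upsilon_k}/w-\av{\Upsilon_k(G_{kk}-1/w)}$.

\emph{Step 2.} We claim that
\begin{equation}\label{step2}
\E[\Theta/(\rho\omega)\,;\,\mathcal A]\lesssim1,\qquad\text{where }\rho\omega=\del+\rho/(N\eta).
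\end{equation}
As $h(t+t')\lesssim h(t)+h(t')$, we can treat the terms of $\Upsilon_k$ separately. First, $\E a_{kk}^2\lesssim1/N\lesssim\del$. Second, $|g-g^{(k)}|^2\le(N\eta)^{-2}\le\rho/(N\eta)$ on $\mathcal A$. Third, Lemma \ref{quad}(i) gives $\E[|O_k|^2\mid A^{(k)}]\le2\rho^{(k)}/(N\eta)$, and $\rho^{(k)}\le2\rho$ on $\mathcal A$. Finally, $\mathcal A$ is contained in the $A^{(k)}$-measurable event $\{\av{|G^{(k)}_{jj}|^2}\le C\}$, on which $\E[h(D_k)\mid A^{(k)}]\lesssim\del$ by Lemma \ref{quad}(ii). This proves \eqref{step2}.

It remains to bound $\av{\Upsilon_k}/\omega$. The terms $a_{kk}$ and $g^{(k)}-g$ are harmless, because $\omega\ge1/(N\eta)$ and $\E|\av{a_{kk}}|\lesssim1/N$.

\emph{Step 3: the off-diagonal terms.} For $l\ne k$, define $O_k^l$ like $O_k$, with $G^{(k)}$ replaced by the resolvent $G^{(kl)}$ of the double minor, extended by zeros. Then $O_k^l$ is a function of $A^{(l)}$. Both $O_k$ and $O_k^l$ are centered given $A^{(k)}$. Therefore
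\[
\E\,O_k\overline{O_l}=\E\,(O_k-O_k^l)\overline{(O_l-O_l^k)} .
\]
By Lemmas \ref{quad}(i) and \ref{minor}, $\E|O_k-O_k^l|^2\le2(N\eta)^{-2}$. Also $\E|O_k|^2\le2/(N\eta^2)$. Hence $\E|\av{O_k}|^2\le4(N\eta)^{-2}$, and so $\E|\av{O_k}|/\omega\le2$.

\emph{Step 4: the diagonal terms.} Write $D_k=g^{(k)}R_k+D_k'$, where
\[
R_k=\sum_{j\ne k}\big(|a_{jk}|^2-\tfrac1N\big),\qquad
D_k'=\sum_{j\ne k}\big(|a_{jk}|^2-\tfrac1N\big)\big(G^{(k)}_{jj}-g^{(k)}\big).
\]
We have $\E|R_k|\le2$. The decomposition in the proof of Lemma \ref{quad}(ii), applied to all the entries above the diagonal, gives
\begin{equation}\label{Rk}
\E|\av{R_k}|\lesssim(V^{1/2}+V)/N\lesssim\del .
\end{equation}
On $\mathcal A$ we have $|\av{g^{(k)}R_k}|\lesssim|\av{R_k}|+\av{|R_k|}/(N\eta)$ and $\omega\gtrsim\del+1/(N\eta)$. So this part contributes $O(1)$.

By Lemma \ref{minor}, the vectors $(G^{(k)}_{jj}-g^{(k)})_{j\ne k}$ and $(G_{jj}-g)_{j\ne k}$ differ by at most $2/\eta$ in $\ell^1$. The two bounds on the seminorm in Lemma \ref{quad}(ii) thus give, pointwise,
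\[
\E[|D_k'|\mid A^{(k)}]\lesssim\del^{1/2}\Gamma+1/(N\eta)\le\omega+\rho\Gamma^2 .
\]
We have $\{\ell\ge2L\}\subset\{\ell^{(k)}\ge2L-1\}\subset\{\ell\ge L\}$. On these events $\omega$ is comparable to the $A^{(k)}$-measurable variable $\del/\rho^{(k)}+1/(N\eta)$. Conditioning on $A^{(k)}$, we obtain
\[
\E[|D_k'|/\omega\,;\,\ell\ge2L]\lesssim1+\E[\rho\Gamma^2/\omega\,;\,\ell\ge L]\lesssim1 .
\]
The last step uses \eqref{step1} and \eqref{step2} on $\Omega$, and $\rho\Gamma^2/\omega\le N^4$ on $\Omega^c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $\zeta=1+\one_{\ell\ge2L}|\cP|/\omega$, so that $\E\zeta\lesssim1$. Suppose that $\ell\ge2L$ and $\rho\ge2|\Im m|$. Both factors of $\cP$ then have modulus at least $\rho/2$. One of them has modulus at least $|m-1/m|/2=|z^2-4|^{1/2}/2\gtrsim\sqrt\ka$. Thus
\[
\rho(\rho+\sqrt\ka)\lesssim\zeta\big(\del/\rho+1/(N\eta)\big).
\]
It follows that $\rho\lesssim\zeta\min(\del^{1/3},\del^{1/2}\ka^{-1/4})+\zeta\min((N\eta)^{-1/2},(N\eta)^{-1}\ka^{-1/2})$. In the remaining cases, $\rho\le2|\Im m|+2L/(N\eta)$. This proves \eqref{dens}.

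Now let $|E|<2$. Since $\Im g<0$, we have $|g-1/m|\ge\Im(1/m)\ge r$. Hence $|g-m|\le\zeta\omega/r\lesssim\zeta e$ when $\rho\ge cr$ and $\ell\ge2L$, which is the first bound in \eqref{law}.

The second bound is trivial if $N\eta r\le C_0L$, so assume the contrary, with $C_0$ large. By \eqref{Rk}, $N^{-1}\Tr A^2\le2$ outside an event of probability $O(\del)$. On this good event, Jensen's inequality gives $\rho(y)\gtrsim1$ for $y\in[1/2,1]$. Suppose also that $\rho(\eta)<r(\eta)/2$, and let $y=2^j\eta\le1$ be maximal with $\rho(y)<r(y)/2$. Either $y>1/2$, or $\rho(y)\ge\rho(2y)/2\ge r(2y)/4$. In both cases $\rho(y)\gtrsim r(y)$, and so $\ell(y)\ge2L$. But $|g-m|\ge r(y)/2$ at height $y$. By the first bound and Markov's inequality, for a given $y$ this has probability $\lesssim e(y)/r(y)\lesssim e(\eta)/r(\eta)$. There are at most $L$ values of $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weak}]
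If $|E|<2$, the convergence of $g$ follows from \eqref{law}. If $|E|\ge2$, we use $|\partial_yg|\le\rho(y)/y$ and \eqref{dens}. For fixed $y_0\le1$,
\[
\E|g(z_N)-g(E+\ii y_0)|\lesssim\int_{\eta_N}^{y_0}\Big(\sqrt y+\del^{1/3}+\frac L{\sqrt{Ny}}\Big)\frac{\ud y}y\lesssim\sqrt{y_0}+o(1).
\]
The semicircle law \cite[Th.~2.5]{BS} gives $g(E+\ii y_0)\to m(E+\ii y_0)$, and we let $y_0\to0$.

Next, $\E\rho\lesssim1$ by \eqref{dens}, so $\E|O_k|^2\lesssim1/(N\eta_N)$. By Lemmas \ref{apriori}(ii) and \ref{quad}(ii), $\E|D_k|\lesssim\del^{1/2}+L/(N\eta_N)$. Thus $\Upsilon_I$ and $\Upsilon_J$ tend to $0$ in probability, and \eqref{schur} gives the limit of the diagonal entries. Finally, $\E(|G_{IJ}|^2+|G_{JI}|^2)\lesssim\E\rho/(N\eta_N)\to0$.
\end{proof}

\section{Proofs of the other results}\label{s:other}

\subsection{Proof of Corollary \ref{eig}}

Let $E_N=\inf\{y:\E\cN(y)<k\}$, which tends to $E$ by the semicircle law. Put $h_N=V^{1/2}/N$ and $\nu_N=V^{-1/2}\E\sum_i\boldsymbol\delta_{(\lam_i-E_N)/h_N}$. The Poisson integral of $\nu_N$ at a point $\zeta$ of the upper half-plane is $\pi^{-1}\E\rho(E_N+h_N\zeta)$. By Lemmas \ref{weak} and \ref{apriori}(i), it tends to $\varrho(E)$. By uniqueness in the Herglotz representation, $\nu_N$ converges vaguely to $\varrho(E)\ud t$. Hence, for fixed $t$,
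\[
\E\cN(E_N+th_N)=k-(t\varrho(E)+o(1))V^{1/2}.
\]
By Proposition \ref{p:count} and Section \ref{s:lim}, $V^{-1/2}\cN(E_N+th_N)^\circ$ converges in law to a centered Gaussian variable $X$ with the stated variance. Therefore
\[
\p(\lam_k>E_N+th_N)=\p(\cN(E_N+th_N)\ge k)\to\p(X\ge t\varrho(E))
\]
at every continuity point. The last assertion is clear from the formula for $\xi_u(2\cos\theta)$.\qed

\subsection{Proof of Theorem \ref{counter}}

We plant one large entry in $A$. This hardly changes the law of $A$. However, it changes the counting function by an integer-valued function whose local averages are not integers, and such a function must oscillate rapidly.

\emph{Step 1: planting an entry.} Choose a uniform pair $I<J$. Let $A'$ be $A$ with $a_{IJ}$ replaced by an independent variable $\ta$, distributed as $a$ conditioned on $1\le|a|\le2$. The law of $A'$ has density $Q/\E Q$ with respect to that of $A$, where $Q=\#\{i<j:1\le|a_{ij}|\le2\}$. The variable $Q$ is binomial, and $\E Q\gtrsim V\to\infty$ by \eqref{kar}. So the total variation distance between the two laws tends to zero.

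Let $\Xi=\cN_{A'}-\cN_A$, which takes values in $\{-1,0,1\}$. Fix a small $\eps>0$, and put $\eta=N^{-1+\eps}$ and $W=[1/4,3/4]$. By Lemmas \ref{weak} and \ref{pert}, for each $E\in W$,
\[
(p_\eta*\Xi)(E)=F_{A'}(E+\ii\eta)-F_A(E+\ii\eta)=\xi_{|\ta|}(E)+o(1)\quad\text{in probability.}
\]
For $E\in W$ and $u\in[1,2]$, the value $\xi_u(E)$ stays in a compact subset of $(0,1)$. Since $\Xi$ is integer-valued, dominated convergence gives a constant $c>0$ such that, with probability tending to one,
\begin{equation}\label{osc}
\|p_\eta*\Xi-\Xi\|_{L^2(W)}\ge c .
\end{equation}

\emph{Step 2: high frequencies.} Expand $\Xi$ in the cosine basis of $L^2[0,1]$, with coefficients $\Xi_k=\sqrt2\int_0^1\Xi(t)\cos(\pi kt)\ud t$ for $k\ge1$. Let $n=N^{1-2\eps}$, and write
\[
\Xi=\Xi^{\rm lo}+\Xi^{\rm hi}+\Xi\one_{\R\setminus[0,1]}.
\]
Here $\Xi^{\rm lo}$ contains the frequencies $0\le k\le n$, and both $\Xi^{\rm lo}$ and $\Xi^{\rm hi}$ vanish outside $[0,1]$.

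The third term contributes $O(\eta)$ to \eqref{osc}. The first has $L^2$ norm at most $1$, supremum $\lesssim n^{1/2}$, and derivative of norm $\lesssim n$ in $L^2(0,1)$. Hence $\|\Xi^{\rm lo}(\cdot+t)-\Xi^{\rm lo}\|_{L^2(\R)}\lesssim(n|t|)^{1/2}$, and its contribution is $\lesssim(n\eta)^{1/2}\to0$. The second contributes at most $2\|\Xi^{\rm hi}\|_{L^2}$. Thus, with probability tending to one,
\begin{equation}\label{high}
\sum_{k>n}\Xi_k^2\ge c^2/9 .
\end{equation}

\emph{Step 3: the test function.} Fix $\sigma$ with $s<\sigma<(\al-2)/4$. Let $(\zeta_k)$ be standard Gaussian variables, independent of each other and of everything else, and set
\[
\vfi(t)=\one_{[0,1]}(t)\sum_{k\ge1}\zeta_k\,k^{-1/2-\sigma}\sin(\pi kt).
\]
Since $\E|\vfi(t)-\vfi(t')|^2\lesssim|t-t'|^{2\sigma}$, Kolmogorov's criterion provides a version of $\vfi$ which is $s$-H\"older on $\R$. For a Lipschitz $f$ we have $\Tr f(A')-\Tr f(A)=\int f'\,\Xi$. So, given $(A,A')$, the difference $X_N=\Tr\vfi(A')-\Tr\vfi(A)$ is a centered Gaussian variable with variance
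\[
\frac{\pi^2}2\sum_{k\ge1}k^{1-2\sigma}\,\Xi_k^2 .
\]
On the event \eqref{high}, this is $\gtrsim N^{(1-2\eps)(1-2\sigma)}$. As $1-2\sigma>2-\al/2$, it exceeds $N^{4\eps}V$ for $\eps$ small. Hence $\p(|X_N|\le N^\eps V^{1/2})\to0$. Along a deterministic subsequence, the conditional probability of this event given $\vfi$ tends to zero almost surely. Fix a realization of $\vfi$ for which it does.

If $V^{-1/2}(\Tr\vfi(A)-c_N)$ were tight, then by Step 1 so would be $V^{-1/2}(\Tr\vfi(A')-c_N)$. Their difference $V^{-1/2}X_N$ would then be tight, a contradiction.\qed

\subsection{Proof of Theorem \ref{general}}

Fix $z=E+\ii\eta$ with $\eta>0$. We first show that
\[
T(z)=F(z)-\sum_{i<j}\xi_{|a_{ij}|}(z)
\]
has variance $o(V)$. By Lemma \ref{quad}, $O_k$ and $D_k$ tend to $0$ in $L^1$. The semicircle law, \eqref{schur} and $\|G\|\le1/\eta$ then show that the block of $G$ at a uniform pair $(I,J)$ tends to $m(z)\,\mathrm{Id}$ in $L^2$.

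Apply \eqref{ES}, and let $\tau>0$ be small in terms of $\eta$. The diagonal entries contribute $O(1)$. If $|\ta|\le\tau$, the determinant $\cD$ of Lemma \ref{pert} lies within $1/2$ of $1$, where $\Arg$ is Lipschitz. The increment of $T(z)$ is then
\[
\lesssim|b|(|G_{ij}|+|G_{ji}|)+|b|^2|G_{ii}G_{jj}-m^2|+|\ta|N^{-1/2}+N^{-1}.
\]
These terms contribute $\lesssim1+V\,\E|G_{II}G_{JJ}-m^2|^2=o(V)$. The event $|\ta|>\tau$ has probability at most $\tau^{-4}V/N^2$. On it the increment at $(I,J)$ is bounded, and it tends to zero in probability uniformly in $\ta$, by Lemma \ref{pert} and because $m(z)$ is not real. Thus $\Var T(z)=o(V)$.

For fixed $\eta$, Lemma \ref{l:smooth} gives $\Var T(E+\ii\eta)\lesssim V$ uniformly in $E$. Up to an additive constant, $Y_N(p_\eta*\vfi)=\int\vfi'(E)\,T(E+\ii\eta)\,\ud E$. By Minkowski's inequality and dominated convergence, this has variance $o(V)$. Since $\|\vfi-p_\eta*\vfi\|_*\to0$ as $\eta\to0$, Lemma \ref{l:smooth} gives $\Var Y_N(\vfi)=o(V)$.

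Finally $|\Psi_\vfi(u)|\lesssim\min(u^2,1)$. So $\sigma_N$ is bounded, and $V^{-1/2}\sum_{i<j}\Psi_\vfi(|a_{ij}|)$ is a sum of independent $O(V^{-1/2})$ terms with total variance $\sigma_N^2+o(1)$. Lindeberg's theorem, applied along subsequences, concludes the proof.\qed

\section{Appendix}

\subsection{Quadratic forms}

\begin{lem}\label{quad}
Let $\mathbf a=(a_j)$ have at most $N$ independent coordinates, each distributed as $a$ or $\bar a$. Let $M$ and $y$ be deterministic.
\begin{enumerate}
\item[(i)] $\E|\sum_{i\ne j}\overline{a_i}M_{ij}a_j|^2\le2N^{-2}\|M\|^2_{\rm HS}$.
\item[(ii)] Let $D(y)=\sum_j(|a_j|^2-1/N)y_j$. The seminorm $y\mapsto\E|D(y)|$ is at most $2\av{|y_j|}$, and it is $o(1)\max_j|y_j|$. Under \eqref{RV}, it is also $\lesssim\del^{1/2}\av{|y_j|^2}^{1/2}$, and $\av{|y_j|^2}\lesssim1$ implies $\E\min(|D(y)|,|D(y)|^2)\lesssim\del$.
\item[(iii)] There are $c,C>0$ such that, for nonzero $M\ge0$,
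\[
\p(\mathbf a^*M\mathbf a\le cN^{-1}\Tr M)\le C\exp(-c\Tr M/\|M\|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the expansion of the square, the pair $(i,j)$ is correlated only with $(i,j)$ and $(j,i)$.

(ii) The first bound is the triangle inequality. Next, write $|a_j|^2-1/N$ as the sum of $(|a_j|^2\one_{|a_j|\le1})^\circ$ and $(|a_j|^2\one_{|a_j|>1})^\circ$, and split $D(y)=D^{\le}+D^{>}$ accordingly. Then
\[
\E|D^{\le}|^2\le\del\av{|y_j|^2},\qquad\E|D^{>}|\le2N\,\E[|a|^2;|a|>1]\,\av{|y_j|}.
\]
The factor $N\E[|a|^2;|a|>1]$ always tends to $0$, and it is $O(\del)$ under \eqref{RV}. The remaining claims follow.

(iii) Write $\mathbf x=\sqrt N\mathbf a$. Choose $K'$ such that $\p(|x|\le K')\ge3/4$ and such that $x$ has conditional variance at least $1/2$ given $|x|\le K'$. Let $\mathcal J=\{j:|x_j|\le K'\}$. Since $\sum_jM_{jj}^2\le\|M\|\Tr M$, Hoeffding's inequality gives $\sum_{j\in\mathcal J}M_{jj}\ge\frac12\Tr M$, except with probability $\exp(-\Tr M/(8\|M\|))$.

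Condition on such a set $\mathcal J$ and on the coordinates outside it. Then $f=\|M^{1/2}\mathbf x\|$ is a convex, $\|M\|^{1/2}$-Lipschitz function of independent bounded variables, and $\E f^2\ge\frac14\Tr M$. Talagrand's inequality for such functions \cite{Ta} states that
\[
\p(|f-\operatorname{med}f|\ge t)\le4e^{-ct^2/\|M\|}.
\]
Hence $\operatorname{med}f\ge\frac12(\Tr M)^{1/2}-C\|M\|^{1/2}$. This proves the claim when $\Tr M/\|M\|$ is large, and otherwise the claim is trivial.
\end{proof}

\subsection{Linear algebra}

In this subsection $A$ is any Hermitian matrix and $\eta=\Im z>0$.

\begin{lem}\label{minor}
If $G^{(k)}$ is extended by zeros, then $G-G^{(k)}$ has rank one and norm at most $1/\eta$. In particular $\sum_j|G_{jj}-G^{(k)}_{jj}|\le1/\eta$.
\end{lem}

\begin{proof}
We have $G-G^{(k)}=Ge_ke_k^*G/G_{kk}$ and $\|Ge_k\|^2=\|G^*e_k\|^2=|\Im G_{kk}|/\eta$.
\end{proof}

\begin{lem}\label{pert}
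Adding a real number $b$ to $a_{ii}$ changes $F(z)$ by $O(|b||G_{ii}|)$. For $i\ne j$ and $b\in\C$, adding $be_ie_j^*+\bar be_je_i^*$ to $A$ changes $F(z)$ by $\Delta\in(-1,1)$, where
\[
\pi\Delta=\Arg\cD,\qquad\cD=(1-bG_{ji})(1-\bar bG_{ij})-|b|^2G_{ii}G_{jj}.
\]
Consequently, $|\Delta|\lesssim|b|(|G_{ij}|+|G_{ji}|)+\min(1,|b|^2|G_{ii}G_{jj}|)$.

If the $\{i,j\}$ block of $G$ tends to $m(z_0)\,\mathrm{Id}$, with $\Im z_0\ge0$, then $\Delta-\xi_{|b|}(z_0)\to0$. This convergence is uniform as long as $1/|b|$ stays bounded and away from $\pm m(z_0)$.
\end{lem}

\begin{proof}
Adding $tvv^*$ to $A$, with $t$ real, multiplies $\det(z-A)$ by $1-tv^*Gv$. The imaginary part of this factor has the sign of $t$. By continuity in $t$, the quantity $\pi F(z)$ changes by $\Arg(1-tv^*Gv)$. The first claim follows from $|\Arg(1+\zeta)|\le\pi\min(1,|\zeta|)$.

The off-diagonal perturbation equals $|b|(v_+v_+^*-v_-v_-^*)$, with $v_\pm$ orthonormal in the span of $e_i,e_j$. It multiplies the determinant by $\cD$. Adding its two parts one after the other gives
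\[
\pi\Delta=\Arg\cD_++\Arg(\cD/\cD_+),\qquad\cD_+=1-|b|v_+^*Gv_+,
\]
where $\cD_+$ lies in the upper half-plane and $\cD/\cD_+$ in the lower one. So $|\Delta|<1$ and $\pi\Delta=\Arg\cD$, and the bound on $\Delta$ follows as before.

Under the last hypothesis, with $m_0=m(z_0)$, we have uniformly
\[
\cD_+/|b|=|b|^{-1}-m_0+o(1),\qquad\cD/(|b|\cD_+)=|b|^{-1}+m_0+o(1).
\]
The branches of the argument used in \eqref{xi} are continuous on the corresponding closed half-planes minus the origin. This gives the stated convergence.
\end{proof}

\end{document}
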